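\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\mathfrak k}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\IP}[1]{\langle #1\rangle}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Smoothing estimates for pluriclosed flow on string algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia-Fernandez, Gonzalez Molina and Streets stated scale-invariant $C^\infty$ estimates for uniformly parabolic solutions of pluriclosed flow on string algebroids, for a Lie algebra pairing of any signature. We show that this statement is false for every indefinite pairing. For negative-definite pairings we prove it in full, by a short argument which needs no Evans--Krylov estimate and no hypothesis on the torsion potential. The same argument covers every signature, provided the curvature in the positive directions of the pairing is $O(t^{-1/2})$.
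\end{abstract}

\maketitle

\section{Introduction}

Fix a compact complex manifold $M$ of dimension $n$, a compact group $K\subset U(r)$, a holomorphic principal $K^c$-bundle $P^c\to M$, and a nondegenerate invariant symmetric pairing $\IP{,}$ on $\kk$, extended complex bilinearly. We view a reduction $h$ of $P^c$ to $K$ as a Hermitian metric on the associated vector bundle, with Chern curvature $F=F_h$. For a Hermitian metric $g$ with K\"ahler form $\omega$ we put $S=\ii\Lambda_\omega F$. As an approach to the Hull--Strominger system, Garcia-Fernandez, Gonzalez Molina and Streets \cite{GGS} introduced the \emph{string algebroid pluriclosed flow}
\begin{equation}\label{flow}
\del_t\omega=-\rho_B^{1,1}+\ii\IP{S,F},\qquad h^{-1}\del_th=-S,
\end{equation}
where $\rho_B$ is the Bismut--Ricci form. The initial data are required to satisfy the Bianchi identity
\begin{equation}\label{BI}
dd^c\omega+\IP{F\wedge F}=0.
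\end{equation}
A $(2,0)$-form $\beta$, the torsion potential, is carried along by
\[
\del_t\beta=-\rho_B^{2,0}-\tfrac{\ii}{2}\IP{(A^{h_t}-A^{h_0})\wedge\del^hS},
\]
where $A^h$ is the Chern connection. It does not enter \eqref{flow}.

\subsection{Regularity of uniformly parabolic solutions}

Choose background metrics $\til\omega,\til h$, write $\Upsilon$ for a difference of Chern connections, and set
\[
\Phi_k=\sum_{j=0}^k\Big(|\nabla^j\Upsilon(\omega,\til\omega)|^2_g+|\nabla^j\Upsilon(h,\til h)|^2_{g,h}\Big)^{\frac1{1+j}}.
\]
The main theorem of \cite{GGS}, Theorem 1.1 there, concerns solutions on $[0,\tau)$, $\tau\le1$, with
\begin{equation}\label{bounds}
\Lambda^{-1}\til\omega\le\omega\le\Lambda\til\omega,\qquad \Lambda^{-1}\til h\le h\le\Lambda\til h
\end{equation}
and $|\beta|_{\til\omega}\le\Lambda$. For any pairing, it asserts that
\begin{equation}\label{claim}
\sup_{M\times[0,\tau)}t\,\Phi_k\le C(n,k,\Lambda,\til\omega,\til h).
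\end{equation}

We do not prove \eqref{claim} in this generality, because it is false (Theorem \ref{t:counter}). To state what we do prove, split $\kk=\kk_+\oplus\kk_-$ orthogonally into $K$-invariant ideals on which the pairing is positive-definite and negative-definite, respectively. (Diagonalize the pairing against an invariant inner product.) Let $F^+$ be the corresponding component of $F$.

\begin{theorem}\label{t:main}
Let $(\omega_t,h_t)$ be a smooth solution of \eqref{flow} on $[0,\tau)$, $\tau\le 1$, which satisfies \eqref{BI} at $t=0$ and \eqref{bounds} at all times. If $\kk_+\ne0$, assume also that
\begin{equation}\label{extra}
t\,|F^+|^2_{g,h}\le\Lambda .
\end{equation}
Then for every $k\geq 0$,
\[
\sup_{M\times[0,\tau)}t\,\big(\Phi_k+|F|_{g,h}^2\big)\le C(n,k,\Lambda,\til\omega,\til h).
\]
\end{theorem}

Constants may always depend on the fixed data $M$, $P^c$ and $\IP{,}$. For a negative-definite pairing, Theorem \ref{t:main} is \cite[Theorem 1.1]{GGS} with the hypothesis on $\beta$ removed and a bound for $t|F|^2$ added. Solutions of the Hull--Strominger system are fixed points of \eqref{flow}. So in any signature, \eqref{bounds} and a bound for $F^+$ control all of their derivatives.

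The argument in \cite[\S6]{GGS} has three parts: an Evans--Krylov estimate for $h$, a Liouville theorem which invokes the regularity theory of pluriclosed flow \cite{BI,JS}, and a blowup. Rescaling lengths by $L$ multiplies the pairing by $L^2$, so the quantity which drives the rescaled metric is $LF$ and not $F$. We therefore blow up at the scale of $\Phi_0+|F|^2$. The limit of $h$ is then automatically flat, and the Evans--Krylov step disappears. The limit of $LF$ is an abelian field, which we absorb into a solution of ordinary pluriclosed flow in higher dimension. We prove the Liouville theorem for this solution directly, from one Bochner formula and linear theory.

Several ingredients come from earlier work. The heat equation for the torsion potential, and the use of the weak Harnack inequality for pluriclosed flow, are due to Streets \cite{BI}. The passage to higher dimension is a local form of the dimensional reduction in \cite{RYM} and \cite[\S5]{GGS}. Li, Li and Zhang \cite{LLZ} obtained a Liouville theorem for the complex Monge--Amp\`ere equation from the behavior at infinity of bounded subharmonic matrices, and our last step is in the same spirit. Calabi-type estimates by the maximum principle are given in \cite{JS,JFS} for pluriclosed flow, in \cite[Theorem 1.2]{GGS} for negative-definite pairings, and in \cite{GV} for other Hermitian flows. These assume a bound for a generalized metric or for the torsion, which Theorem \ref{t:main} does not.

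\subsection{Mixed signature}

In \cite[\S6.4--6.5]{GGS} the curvature terms are discarded in the limit because the limiting $h$ is flat. However, these terms carry the factor $L^2\to\infty$, and they need not tend to zero. Our second result shows that the step cannot be repaired.

\begin{theorem}\label{t:counter}
Suppose $\IP{,}$ is indefinite, and let $n\ge1$ and $\Lambda>1$. On a flat torus $(M,\til\omega)$ of dimension $n$, with trivial bundle and $\til h=\mathrm{Id}$, there are smooth solutions $(\omega^j,h^j)$ of \eqref{flow} on $[0,\tau_j)$, $\tau_j\le1$, which satisfy \eqref{BI}, \eqref{bounds}, $\omega^j_0=\til\omega$ and $\beta^j\equiv0$, and for which
\[
\sup_{M\times[0,\tau_j)}t\,|\Upsilon(\omega^j,\til\omega)|^2\longrightarrow\infty .
\]
Thus \eqref{claim} fails for every $k$.
\end{theorem}

An example is $K=SU(2)\times SU(2)$ with the difference of the two trace forms. We leave two questions open. One is whether \eqref{extra} can be dropped for positive-definite pairings. The other is whether, for indefinite pairings, \eqref{bounds} alone bounds $\Phi_k$ for $t\ge t_0>0$; in our examples $\tau_j\to0$.

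\section{Evolution equations}

In this section we write the flow in coordinates and derive the identities used later. In holomorphic coordinates and frames, let $\omega=\ii g_{i\bar j}dz^i\wedge d\bar z^j$, $\Delta=g^{k\bar l}\del_k\del_{\bar l}$ and $\square=\del_t-\Delta$. Put
\[
\ell=\log\det g,\quad \sigma_i=g^{k\bar l}g_{i\bar l,k},\quad T_{ik\bar l}=g_{k\bar l,i}-g_{i\bar l,k},\quad A_i=h^{-1}\del_ih,\quad F_{i\bar j}=-\del_{\bar j}A_i,
\]
so that $S=g^{k\bar l}F_{k\bar l}$. We write $Q_R=B_R\times(-R^2,0]\subset\CC^n\times\RR$.

The Bismut connection induces the connection form $\sigma-\bar\sigma+\delb\ell$ on $\det T^{1,0}$, and $\rho_B$ is $\ii$ times its differential. In particular $\del\delb\rho_B^{1,1}=0$. Since $dd^c=2\ii\del\delb$ and $\del_tF=-\delb\del^hS$, we find
\[
\del_t\IP{F\wedge F}=2\del\delb\IP{S,F}=-dd^c\del_t\omega .
\]
Hence \eqref{BI} holds at all times. In coordinates, the equation for $\omega$ and the Bianchi identity read
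\begin{align}
\del_tg_{i\bar j}&=\del_{\bar j}\sigma_i+\del_i\overline{\sigma_j}-\del_i\del_{\bar j}\ell+\IP{S,F_{i\bar j}},\label{gflow}\\
\del_{\bar j}T_{ik\bar l}-\del_{\bar l}T_{ik\bar j}&=\IP{F_{i\bar j},F_{k\bar l}}-\IP{F_{i\bar l},F_{k\bar j}}.\label{BIloc}
\end{align}
When $F=0$ these two equations define ordinary pluriclosed flow \cite{ST}. The first lemma is known \cite{ST,GGS}, and we include the calculation.

\begin{lemma}\label{l:g}
Equations \eqref{gflow} and \eqref{BIloc} imply
\begin{equation}\label{boxg}
\square g_{i\bar j}=-g^{k\bar l}g^{p\bar q}g_{i\bar q,k}\,g_{p\bar j,\bar l}+E_{i\bar j},\qquad
E_{i\bar j}:=g^{k\bar l}g^{p\bar q}T_{ik\bar q}\overline{T_{jl\bar p}}+g^{k\bar l}\IP{F_{i\bar l},F_{k\bar j}}.
\end{equation}
Consequently $\square\ell=\tr_gE$.
\end{lemma}

\begin{proof}
At a point where $g_{i\bar j}=\delta_{ij}$, the first three terms on the right of \eqref{gflow} add up to
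\[
\big(g_{i\bar k,k\bar j}+g_{k\bar j,i\bar k}-g_{k\bar k,i\bar j}\big)+\big(g_{k\bar l,i}g_{l\bar k,\bar j}-g_{i\bar l,k}g_{l\bar k,\bar j}-g_{k\bar l,i}g_{l\bar j,\bar k}\big).
\]
By the trace of \eqref{BIloc}, the first bracket is $\Delta g_{i\bar j}-\IP{S,F_{i\bar j}}+\IP{F_{i\bar k},F_{k\bar j}}$. The second is $T_{ik\bar l}\overline{T_{jk\bar l}}-g_{i\bar l,k}g_{l\bar j,\bar k}$. This proves \eqref{boxg}, and tracing gives the formula for $\ell$.
\end{proof}

\begin{lemma}\label{l:bochner}
Assume \eqref{gflow} and \eqref{BIloc}.
\begin{enumerate}
\item A time-independent holomorphic $1$-form $\xi$ satisfies $\square|\xi|^2=-|\nabla\xi|^2-E(\xi,\bar\xi)$, where the indices of $E$ are raised with $g$.
\item If $F=0$, a skew tensor $b_{ik}$ with
\begin{equation}\label{pot}
\del_{\bar l}b_{ik}=T_{ik\bar l},\qquad\del_tb_{ik}=\del_i\sigma_k-\del_k\sigma_i
\end{equation}
satisfies $\square|b|^2\le0$.
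\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a time-dependent metric on a holomorphic bundle, with Chern connection $\nabla$ and $g$-trace of curvature $S^H$. Put $\mathcal D=g^{p\bar q}\nabla_p\nabla_{\bar q}$. Commuting derivatives gives
\[
\Delta|\eta|^2=2\operatorname{Re}(\mathcal D\eta,\eta)-(S^H\eta,\eta)+|\nabla\eta|^2 .
\]
So if $\del_t\eta=\mathcal D\eta$, then
\[
\square|\eta|^2=-|\nabla\eta|^2+\big((H^{-1}\del_tH+S^H)\eta,\eta\big).
\]
Equation \eqref{boxg} says that $H^{-1}\del_tH+S^H$ is $E$ on $T^{1,0}$. On covariant tensors it therefore acts as $-E$ in each slot. This proves (1), since $\del_t\xi=\mathcal D\xi=0$.

In (2) we have $E\ge0$, so it suffices to check that $\del_tb=\mathcal Db$. At a point where $g_{i\bar j}=\delta_{ij}$,
\begin{align*}
\del_i\sigma_k-\del_k\sigma_i&=T_{ik\bar p,p}-g_{q\bar p,i}\,g_{k\bar q,p}+g_{q\bar p,k}\,g_{i\bar q,p}\\
&=T_{ik\bar p,p}-g_{k\bar q,p}T_{iq\bar p}-g_{i\bar q,p}T_{qk\bar p}=\nabla_p\nabla_{\bar p}b_{ik}.
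\end{align*}
For the second equality, substitute $g_{q\bar p,i}=T_{iq\bar p}+g_{i\bar p,q}$ and the same formula with $k$ in place of $i$. The two terms without $T$ cancel.
\end{proof}

The next lemma is a bootstrap. Its point is that the bounds do not depend on the size of the pairing.

\begin{lemma}\label{l:boot}
Let $L\ge1$. Suppose $(g,h)$ solves \eqref{flow} and \eqref{BI} on $Q_2$ for the pairing $L^2\IP{,}$, and put $f=LF$. If $g^{\pm1}$, $h^{\pm1}$, $\del g$, $\del h$ and $f$ are bounded by $B$, then each derivative of $g$, $h$ and $f$ is bounded on $Q_1$ by a constant depending on $B$ and its order, but not on $L$.
\end{lemma}

\begin{proof}
Let $D_i=\del_i+[A_i,\cdot\,]$. Since $\del_tA_i=-D_iS$, we have
\begin{equation}\label{fflow}
\del_tf_{i\bar j}=\del_{\bar j}D_i(g^{k\bar l}f_{k\bar l}),\qquad D_if_{k\bar l}=D_kf_{i\bar l},\qquad \del_{\bar j}f_{i\bar l}=\del_{\bar l}f_{i\bar j}.
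\end{equation}
Write $\del$ for any spatial derivative, and $*$ for contractions with coefficients smooth in $g$ and $h$. Using \eqref{boxg}, \eqref{fflow} and $[\del_{\bar j},D_k]=-[F_{k\bar j},\cdot\,]$, we obtain
\begin{gather*}
\square g=\del g*\del g+f*f,\qquad \square h=\del h*\del h,\\
\square f=(\del g+A)*\del f+(\del^2g+\del g*\del g+\del g*A+L^{-1}f)*f .
\end{gather*}
We apply the interior linear estimates of \cite[Chapters IV and VII]{Lie}, shrinking the cylinder at each step. As $\square g$ and $\square h$ are bounded, the Krylov--Safonov estimate makes $g$ H\"older continuous. The $L^p$ estimates then bound $g$ and $h$ in $W^{2,1}_p$ for all $p<\infty$. They do the same for $f$, the term in $\del f$ being absorbed by interpolation. Thus $g,h,f$ and their spatial gradients are bounded in parabolic H\"older spaces. Schauder estimates, applied alternately to $(g,h)$ and to $f$, give all higher derivatives.
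\end{proof}

\section{Flatness of ancient solutions}

The aim of this section is a Liouville theorem for the abelian system which arises in the blowup. Throughout, $g_t$ is a smooth family of Hermitian metrics on $\CC^n$, $t\le0$, uniformly equivalent to the Euclidean metric. Put $\Theta_R=B_R\times(-5R^2,-4R^2)$.

We use three standard linear estimates. The first two are the weak Harnack inequality and the local maximum principle \cite[Theorems 7.37 and 7.36]{Lie}. There are $p,C>0$, depending only on $n$ and the ellipticity, such that for smooth $v\ge0$,
\begin{align}
\square v\ge0\text{ on }Q_{4R}\quad&\Longrightarrow\quad \Big(\frac1{|\Theta_R|}\int_{\Theta_R}v^p\Big)^{1/p}\le C\inf_{Q_R}v,\label{WH}\\
\square v\le0\text{ on }Q_{2R}\quad&\Longrightarrow\quad \sup_{Q_R}v\le \frac{C}{|Q_{2R}|}\int_{Q_{2R}}v.\label{LM}
\end{align}
The third is H\"ormander's estimate on a ball \cite{Hor}. If $v$ is smooth on $\overline{B_3}$ and $\Pi$ is the $L^2$-projection onto holomorphic functions, then
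\begin{equation}\label{Hor}
\|v-\Pi v\|_{L^2(B_3)}\le C\|\delb v\|_{L^2(B_3)}.
\end{equation}

We say that a function $v$ on $\CC^n\times(-\infty,0]$ \emph{tends to} a constant $c$ if, for each $\epsilon>0$, the proportion of $\Theta_R$ on which $|v-c|>\epsilon$ goes to zero as $R\to\infty$. Such limits are unique and are respected by continuous maps.

\begin{lemma}\label{l:sup}
A bounded smooth function $v$ with $\square v\le0$ on $\CC^n\times(-\infty,0]$ tends to $\sup v$.
\end{lemma}

\begin{proof}
Apply \eqref{WH} to $\sup v-v$, whose infimum over $Q_R$ goes to zero.
\end{proof}

Our potentials will be defined only up to holomorphic functions. The following lemma selects bounded ones.

\begin{lemma}\label{l:gauge}
Let $v,\chi^1,\dots,\chi^n:\CC^n\times(-\infty,0]\to\CC^d$ be smooth, with
\[
\del_tv=\sum_j\del_j\chi^j,\qquad \int_{Q_R}\big(|\delb v|^2+|\chi|^2\big)\le CR^{2n}\quad\text{for all }R\geq 1.
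\]
Let $|\cdot|_*$ be a smooth family of Hermitian norms on $\CC^d$, depending on $(z,t)$ and uniformly equivalent to the Euclidean norm. Suppose $\square|v-\eta|_*^2\le0$ whenever $\eta(z)$ is holomorphic on a ball. Then $v-\eta$ is bounded for some entire $\eta(z)$.
\end{lemma}

\begin{proof}
By Montel's theorem it is enough to find, for each $R\geq1$, a holomorphic $\eta$ with $|v-\eta|\le C$ on $Q_R$, where $C$ is independent of $R$. Rescale parabolically to $R=1$, replacing $\chi$ by $R\chi$. Then $\delb v$ and $\chi$ are bounded in $L^2(Q_3)$ independently of $R$.

Write $v_t=v(\cdot,t)$, $\eta_t=\Pi v_t$ and $r_t=v_t-\eta_t$. By \eqref{Hor}, $r$ is bounded in $L^2(Q_3)$. Choose a time $s$ at which $\|r_s\|_{L^2(B_3)}\le C$. Let $\varphi$ be a radial mollifier supported in $B_1$. Convolution with $\varphi$ fixes holomorphic functions, so on $B_2$ we have
\[
v_t-\eta_s=r_t-\varphi*r_t+\varphi*r_s+\sum_j\int_s^t(\del_j\varphi)*\chi^j\,dt' .
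\]
Every term on the right is bounded in $L^2(Q_2)$. Now apply \eqref{LM} to $|v-\eta_s|_*^2$.
\end{proof}

\begin{prop}\label{p:liouville}
Let $u:\CC^n\times(-\infty,0]\to\RR^m$, $m\geq0$, be smooth with $\square u=0$. Suppose \eqref{gflow} and \eqref{BIloc} hold with $F_{i\bar j}=u_{i\bar j}:=\del_i\del_{\bar j}u$ and with the bilinear dot product as the pairing. Then $g$ is constant and $u_{i\bar j}=0$.
\end{prop}

\begin{proof}
\emph{Step 1: an energy bound.} Let $e=|\del g|^2+|\del\delb u|^2$ and $\vartheta=\sum_p|dz^p|_g^2$. Here $E\ge0$ and $\tr_gE\ge c|\del\delb u|^2$, so Lemma \ref{l:bochner}(1) gives $\square\vartheta\le-ce$ for some $c>0$. Hence the bounded function $W=\exp(N\vartheta)$ satisfies
\[
cNWe+N^2W|\del\vartheta|^2_g\le\Delta W-\del_tW .
\]
Let $\zeta(z)$ be a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\del\zeta|\le C/R$. Integrating by parts in Lebesgue measure,
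\[
\int\zeta^2\Delta W=-\int\del_i(\zeta^2g^{i\bar j})\,NW\del_{\bar j}\vartheta\le\int N^2\zeta^2W|\del\vartheta|_g^2+C\int W\big(\zeta^2e+|\del\zeta|^2\big),
\]
where $C$ does not depend on $N$. Fix $N$ with $cN\ge C+1$ and integrate over $t\in[-R^2,0]$. This gives
\begin{equation}\label{energy}
\int_{Q_R}e\le CR^{2n}.
\end{equation}

\emph{Step 2: a pluriclosed flow on $\CC^{n+m}$.} Introduce coordinates $w^1,\dots,w^m$ and set
\[
\hat\omega=\omega+\tfrac{\ii}{2}\sum_a(dw^a+\del u^a)\wedge\overline{(dw^a+\del u^a)} .
\]
Indices $a,a'$ refer to $w$, and capital indices run over all coordinates. We have
\begin{gather*}
\hat g_{i\bar j}=g_{i\bar j}+\tfrac12u_i\cdot u_{\bar j},\qquad \hat g_{i\bar a}=\tfrac12u^a_i,\qquad \hat g_{a\bar a'}=\tfrac12\delta_{aa'},\\
\hat g^{k\bar l}=g^{k\bar l},\qquad \hat g^{k\bar a}=-g^{k\bar l}u^a_{\bar l}.
\end{gather*}
So $\hat g$ and $g$ have the same heat operator on functions independent of $w$. Moreover $\hat\ell=\ell-m\log2$, and
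\begin{equation}\label{hats}
\begin{gathered}
\hat\sigma_i=\sigma_i+\tfrac12u_i\cdot\Delta u,\qquad \hat\sigma_a=\tfrac12\Delta u^a,\\
\hat T_{ik\bar l}=T_{ik\bar l}+\tfrac12(u_k\cdot u_{i\bar l}-u_i\cdot u_{k\bar l}),\qquad \hat T_{ia\bar l}=-\hat T_{ai\bar l}=\tfrac12u^a_{i\bar l}.
\end{gathered}
\end{equation}
The other components of $\hat T$ vanish. By \eqref{BIloc}, $\del_{\bar J}\hat T_{IK\bar L}$ is symmetric in $J$ and $L$, so $\hat g$ is pluriclosed. By \eqref{gflow} and $\del_tu=\Delta u$,
\[
\del_t\hat g_{i\bar j}=\del_{\bar j}\hat\sigma_i+\del_i\overline{\hat\sigma_j}-\del_i\del_{\bar j}\hat\ell,\qquad \del_t\hat g_{i\bar a}=\del_i\overline{\hat\sigma_a},\qquad\del_t\hat g_{a\bar a'}=0 .
\]
Thus $\hat g$ solves \eqref{gflow} and \eqref{BIloc} with $F=0$.

\emph{Step 3: bounded potentials.} Let $\eta$ be a holomorphic $1$-form on a ball in $\CC^n$. Then
\[
|dw^a+\eta|^2_{\hat g}=2+|\del u^a-\eta|_g^2,
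\]
and this is a subsolution by Lemma \ref{l:bochner}(1). Also $\del_tu^a_i=\del_i\Delta u^a$. By \eqref{energy}, Lemma \ref{l:gauge} applies to $v=\del u^a$ and gives an entire $1$-form $\eta$ with $\del u^a-\eta$ bounded.

The coefficients of $\del\eta=\del(\eta-\del u^a)$ are holomorphic, and they are sums of first derivatives of bounded functions. Averaging over large balls shows that they vanish. So $\eta=\del q^a$ for a real pluriharmonic function $q^a(z)$. Replace $u^a$ by $u^a-q^a$, which changes none of the hypotheses, and form $\hat g$ from the new $u$. Now $\del u$ is bounded. Hence $\hat g$ is uniformly equivalent to the Euclidean metric, and \eqref{hats} gives $|\hat T|^2+|\hat\sigma|^2\le Ce$.

Each form $\hat T_{IK\bar l}\,d\bar z^l$ is $\delb$-closed on $\CC^n$. So at $t=0$ there is a skew tensor $b_{IK}$, independent of $w$, with $\del_{\bar L}b_{IK}=\hat T_{IK\bar L}$. Extend it to $t\le0$ by $\del_tb_{IK}=\del_I\hat\sigma_K-\del_K\hat\sigma_I$. Equation \eqref{gflow} for $\hat g$ gives $\del_t\hat T_{IK\bar L}=\del_{\bar L}\del_tb_{IK}$, so \eqref{pot} holds at all times. It continues to hold when a time-independent holomorphic skew tensor is subtracted from $b$. By Lemma \ref{l:bochner}(2), \eqref{energy} and Lemma \ref{l:gauge}, we may therefore assume that $b$ is bounded.

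\emph{Step 4: conclusion.} For each constant covector $\xi$ on $\CC^{n+m}$, the function $|\xi|_{\hat g}^2$ is a bounded subsolution. By Lemma \ref{l:sup} it tends to its supremum. By polarization, $\hat g^{-1}$ tends to a constant positive matrix $H$, and $\hat g^{-1}\le H$ everywhere.

In the same way, $|b-\gamma|^2_{\hat g}$ tends to its supremum for each constant skew tensor $\gamma$. Expanding the square, we see that $\operatorname{Re}(b,\gamma)_{\hat g}$ has a limit for every $\gamma$, so $b$ tends to a constant $\gamma_0$. Then $\sup|b-\gamma_0|_{\hat g}^2=0$. Hence $\hat T=\delb b=0$, and $u_{i\bar j}=0$ by \eqref{hats}.

Lemma \ref{l:g} now gives $\square\hat\ell=0$. Applying Lemma \ref{l:sup} to $\pm\hat\ell$ shows that $\hat\ell$ is constant, so $\det\hat g^{-1}=\det H$. Together with $\hat g^{-1}\le H$, this forces $\hat g^{-1}=H$. Therefore $g$ is constant.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

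We now combine Lemma \ref{l:boot} and Proposition \ref{p:liouville} in a blowup argument. Cover $M$ by finitely many holomorphic charts and trivializations in which $\til g^{\pm1}$, $\til h^{\pm1}$ and their derivatives are bounded. We can arrange that each point is the center of a coordinate ball of fixed radius $r_0$ in one of them. Given a point $(x,t)$ and $L\geq1$, rescale the coefficient matrices:
\[
(g^L,h^L)(z,s)=(g,h)(x+L^{-1}z,\,t+L^{-2}s).
\]
This pair solves \eqref{flow} and \eqref{BI} for the pairing $L^2\IP{,}$, and
\[
f^L:=LF_{h^L}=L^{-1}F_h(x+L^{-1}z,\,t+L^{-2}s).
\]
Let $\Psi=\Phi_0+|F|^2_{g,h}$. Wherever $\Psi\le CL^2$, the bounds required in Lemma \ref{l:boot} hold for $(g^L,h^L,f^L)$.

It suffices to prove that $t\Psi\le C$. Indeed, take $L=\max\{3,2/r_0\}\,t^{-1/2}$. Then $Q_2$ corresponds to times in $[t/2,t]$, and Lemma \ref{l:boot} gives $\Phi_k(x,t)\le CL^2\le C/t$.

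Suppose there is no such bound. Then there is a sequence of solutions, satisfying the hypotheses with the same $\Lambda,\til\omega,\til h$, along which $\sup t\Psi\to\infty$. Restrict each to a suitable compact time interval starting at $0$, and let $(x_j,t_j)$ be a maximum point of $t\Psi$. Put $L_j^2=\Psi(x_j,t_j)$. We have $t_jL_j^2\to\infty$, and so $L_j\to\infty$ because $t_j\le1$. Moreover $\Psi\le2L_j^2$ on $M\times[t_j/2,t_j]$.

Rescale by $L_j$ at $(x_j,t_j)$, after a bounded constant change of frame in $K^c$ which makes $h(x_j,t_j)=\mathrm{Id}$. By Lemma \ref{l:boot}, a subsequence of $(g^{L_j},h^{L_j},f^{L_j})$ converges locally smoothly on $\CC^n\times(-\infty,0]$ to a limit $(g,h,f)$. Both $g^{\pm1}$ and $h^{\pm1}$ are bounded. The rescaled background connection forms tend to zero, so
\begin{equation}\label{one}
|g^{-1}\del g|^2+|h^{-1}\del h|^2+|f|^2=1\quad\text{at }(0,0).
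\end{equation}

The curvature of the limit $h$ is $\lim L_j^{-1}f^{L_j}=0$. Thus $\del_th=0$ and $h_{,i\bar j}=h_{,\bar j}h^{-1}h_{,i}$. It follows that $\tr h$ is a bounded plurisubharmonic function on $\CC^n$, so it is constant. The trace of the same identity then gives $\del h=0$. Hence $h\equiv\mathrm{Id}$.

By \eqref{extra}, $|(f^{L_j})^+|^2\le2\Lambda/(t_jL_j^2)\to0$. So $f$ is a real $(1,1)$-form with values in $\kk_-$. The pairing is positive-definite on $\ii\,\kk_-$. An orthonormal basis identifies this space with $\RR^m$, and each component $f^a_{i\bar j}$ is a Hermitian matrix. Since $A=0$, the limit of \eqref{fflow} says that $f$ is closed and that
\[
\del_tf_{i\bar j}=\del_i\del_{\bar j}(g^{k\bar l}f_{k\bar l}).
\]
Choose $u(\cdot,0):\CC^n\to\RR^m$ with $u_{i\bar j}=f_{i\bar j}$, and extend it by $\del_tu=g^{k\bar l}f_{k\bar l}$. Then $u_{i\bar j}=f_{i\bar j}$ at all times, and $\square u=0$. Equations \eqref{gflow} and \eqref{BIloc} pass to the limit with $f$ in place of $F$. By Proposition \ref{p:liouville}, $g$ is constant and $f=0$. This contradicts \eqref{one}. \qed

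\section{Failure of the estimate in mixed signature}

In this section we prove Theorem \ref{t:counter}. We first reduce the flow to three scalar equations, then construct an unstable solution of these, and finally rescale it.

\subsection{A reduction}

Let $M=\CC^n/\pi(\ZZ^n+\ii\,\ZZ^n)$ with $\til g_{i\bar j}=\delta_{ij}$. Write $z^1=\frac12(x+\ii y)$. Then $x$ and $y$ have period $2\pi$, and $\del_1\del_{\bar1}=\Delta_0:=\del_x^2+\del_y^2$.

Choose $X\in\ii\,\kk_-$ and $Y\in\ii\,\kk_+$ with $\IP{X,X}=1=-\IP{Y,Y}$. These elements are orthogonal, and they commute because they come from complementary ideals. For real functions $\phi,u,v$ of $(x,y,t)$, set
\[
g=\operatorname{diag}(e^\phi,1,\dots,1),\qquad h=e^{Z},\qquad Z=\tfrac12(u+v)X+\tfrac12(u-v)Y .
\]
The metric $g$ is K\"ahler, and $F=-\Delta_0Z\,dz^1\wedge d\bar z^1$. Hence \eqref{BI} holds. Both $A^{h_t}-A^{h_0}$ and $\del^hS$ are multiples of $dz^1$, so $\beta\equiv0$ solves its equation. Since $S=-e^{-\phi}\Delta_0Z$ and $\IP{Z_t,Z_t}=u_tv_t$, the flow becomes
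\begin{equation}\label{red}
u_t=e^{-\phi}\Delta_0u,\qquad v_t=e^{-\phi}\Delta_0v,\qquad \phi_t=e^{-\phi}\Delta_0\phi+u_tv_t .
\end{equation}

The mechanism is visible on the flat plane. The functions $e^{2x+4t}$ and $e^{-2x+3t}\cos y$ solve the heat equation, and the product of their time derivatives is $12e^{7t}\cos y$. This forcing is bounded in space and negligible in the distant past. It eventually makes $\phi$ oscillate at unit scale, however long the flow has already run. We now make this periodic and nonlinear.

\subsection{An unstable solution}

\begin{prop}\label{p:unstable}
There are $\delta_0,C>0$ with the following property. For every $\delta\in(0,\delta_0]$ and $T\ge1$, there are $R\in\mathbb N$ and a smooth solution of \eqref{red} on $\RR^2\times[0,T]$, of period $2\pi R$ in $x$ and $y$, such that
\[
\phi(\cdot,0)=0,\qquad|\phi|\le C\delta^2,\qquad \phi(0,0,T)-\phi(0,\pi,T)\ge\delta^2 .
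\]
\end{prop}

\begin{proof}
All constants in this proof are independent of $T$, $R$ and $\delta$. Let $\psi(x)=2R\sin(x/R)$. Then $|\psi'|\le2$, and the higher derivatives of $\psi$ are bounded uniformly in $R$. For $m\in\{0,2\}$, $s\in\{-1,0,1\}$ and $\mu\geq0$, define norms on $2\pi R$-periodic functions by
\[
\|f\|_{m;s,\mu}=\big\|e^{-s\psi-\mu(t-T)}f\big\|_{C^{m,1/2}(\RR^2\times[0,T])},
\]
where $C^{m,1/2}$ is the parabolic H\"older space. The weights $(s,\mu)$ add under multiplication of functions. Since $t\le T$, a norm with larger $\mu$ controls one with smaller $\mu$.

Let $Gf$ be the solution of $(\del_t-\Delta_0)Gf=f$ with zero initial value. Integrating $\psi(x+x')\le\psi(x)+2|x'|$, and the same bound for $-\psi$, against the heat kernel gives
\begin{equation}\label{heat}
e^{t\Delta_0}e^{s\psi}\le2e^{4s^2t}e^{s\psi}.
\end{equation}
For $\mu>4s^2$, Duhamel's formula then yields
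\[
|Gf|\le\frac{2}{\mu-4s^2}\,\|f\|_{0;s,\mu}\,e^{s\psi+\mu(t-T)}.
\]
On each unit cylinder, the weight divided by its value at the center is bounded above and below and has bounded derivatives. So Schauder estimates on unit cylinders, including those which meet $t=0$, give
\begin{equation}\label{G}
\|Gf\|_{2;s,\mu}\le C_\mu\|f\|_{0;s,\mu}\qquad(\mu>4s^2).
\end{equation}

Consider the solutions of the heat equation
\[
u^0=e^{-4T}e^{t\Delta_0}e^{\psi},\qquad v^0=e^{-3T-t}\cos y\;e^{t\Delta_0}e^{-\psi}.
\]
Each derivative of $e^{\pm\psi}$ is bounded by a constant times $e^{\pm\psi}$. Hence \eqref{heat} gives
\[
\|u^0\|_{2;1,4}+\|v^0\|_{2;-1,3}\le C .
\]
Put $u=\delta u^0+u^1$ and $v=\delta v^0+v^1$. Then $(\phi,u,v)$ solves \eqref{red} provided that
\begin{equation}\label{fix}
\begin{gathered}
u^1=G\big[(e^{-\phi}-1)\Delta_0u\big],\qquad v^1=G\big[(e^{-\phi}-1)\Delta_0v\big],\\
\phi=G\big[(e^{-\phi}-1)\Delta_0\phi+e^{-2\phi}\Delta_0u\,\Delta_0v\big].
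\end{gathered}
\end{equation}
We solve \eqref{fix} in the ball
\[
\|\phi\|_{2;0,7}+\|u^1\|_{2;1,11}+\|v^1\|_{2;-1,10}\le\delta .
\]
In this ball, $\|u\|_{2;1,4}+\|v\|_{2;-1,3}\le C\delta$. So the three brackets in \eqref{fix} are $O(\delta^2)$ in the norms with $m=0$ and weights $(1,11)$, $(-1,10)$ and $(0,7)$, respectively. They depend on $(\phi,u^1,v^1)$ with Lipschitz constant $O(\delta)$. Estimate \eqref{G} applies to all three weights. For small $\delta_0$ the right side of \eqref{fix} is therefore a contraction of the ball, and its fixed point has norm $O(\delta^2)$. Substituting this back into \eqref{fix}, we get
\begin{equation}\label{expand}
|\phi|\le C\delta^2,\qquad|\phi-\delta^2\phi^0|\le C\delta^3,\qquad\text{where }\phi^0=G[\Delta_0u^0\,\Delta_0v^0].
\end{equation}
The initial data are smooth. Schauder estimates, applied in \eqref{red} alternately to $(u,v)$ and to $\phi$, show that the solution is smooth on $\RR^2\times[0,T]$.

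It remains to evaluate $\phi^0$. Fix $T$ and let $R\to\infty$. Then $\psi\to2x$ locally smoothly, and $|\psi|\le2|x|$. By dominated convergence,
\[
\Delta_0u^0\to4e^{2x+4(t-T)},\qquad\Delta_0v^0\to3e^{-2x+3(t-T)}\cos y
\]
pointwise. The products $\Delta_0u^0\,\Delta_0v^0$ are uniformly bounded. So, by dominated convergence again,
\[
\phi^0(0,y,T)\to12\cos y\int_0^Te^{-(T-t)}e^{7(t-T)}\,dt=\tfrac32(1-e^{-8T})\cos y .
\]
Choose $R$ so large that $\phi^0(0,0,T)-\phi^0(0,\pi,T)\ge2$. The last assertion of the proposition now follows from \eqref{expand}, after decreasing $\delta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

Fix $\delta\leq\delta_0$ with $C\delta^2\le\log\Lambda$, where $C$ is the constant of Proposition \ref{p:unstable}. Take the solution given by that proposition for $T=j$. For any positive integer $N$ divisible by $R$, the triple
\[
\big(\phi,\;N^{-1}u,\;N^{-1}v\big)(Nx,Ny,N^2t)
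\]
again solves \eqref{red}. It is $2\pi$-periodic, so it defines a solution $(\omega^j,h^j)$ on $M\times[0,\tau_j]$, with $\tau_j=j/N^2$. The functions $u$ and $v$ are bounded. We may therefore choose $N$ so large that $\tau_j\le1/j$ and $\Lambda^{-1}\til h\le h^j\le\Lambda\til h$. Then \eqref{bounds} holds, and $\omega^j_0=\til\omega$.

By the mean value theorem, $|\phi_y|\ge\delta^2/\pi$ somewhere at time $T$. At the corresponding point of the rescaled solution,
\[
\tau_j\,|\Upsilon(\omega^j,\til\omega)|_g^2=\tau_jN^2e^{-\phi}(\phi_x^2+\phi_y^2)\ge\frac{\delta^4}{\pi^2\Lambda}\,j .
\]
By continuity, the supremum over $M\times[0,\tau_j)$ is at least as large, and it tends to infinity with $j$. \qed

\end{document}
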